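\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\Qe}{Q_\epsilon}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large A short proof of the homogenization of multi-species Poisson--Nernst--Planck equations in a porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
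\maketitle

\begin{abstract}
We give a short proof of Bhattacharya's homogenization theorem for the Poisson--Nernst--Planck (PNP) equations with any number of species in a periodic porous medium in dimensions two and three. The central step is the strong convergence of the concentrations. We obtain it by testing the conservation law with a mollified sign function, following Kruzhkov. This needs only $L^1$ bounds on the gradient and on the flux, and it replaces the cut-off construction of the original proof. The limit equations then follow from two-scale convergence in $L^2$, applied to $\sqrt{1+c}$. The conclusion is also stronger: the concentrations converge in $L^1_tL^r_x$ for all $r<3$, and the closed homogenized system holds without the extra regularity previously assumed of the correctors.
\end{abstract}

\section{Introduction}

The Poisson--Nernst--Planck (PNP) system couples drift-diffusion equations for charged species to Poisson's equation for the potential that they generate. Its homogenization in a periodic porous medium, for an arbitrary number of species, was established in \cite{Bha24}. Our purpose is to prove that theorem by a shorter and more elementary argument.

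\subsection{Motivation}
Ions in tissues, membranes and rocks move through pores that are much smaller than the sample, so one wants effective equations on a domain without holes. For a general mixture, the available estimates that are uniform in the pore size come from the free energy, and they give little integrability. It is therefore useful to know that homogenization requires no more than these estimates and the conservation form of the equations.

\subsection{The mathematical model}
In the pore space $\Oe$ of a medium with period $\epsilon$, the concentrations $c_{i,\epsilon}$, $1\le i\le P$, and the potential $\phi_\epsilon$ solve
\begin{equation}\label{PNP}
\begin{aligned}
\partial_tc_{i,\epsilon}+\nabla\cdot J_{i,\epsilon}&=0, & -\Delta\phi_\epsilon&=\textstyle\sum_{i}z_ic_{i,\epsilon} &&\text{in }(0,T)\times\Oe,\\
J_{i,\epsilon}\cdot\nu_\epsilon&=0, & \nabla\phi_\epsilon\cdot\nu_\epsilon&=\xi_\epsilon &&\text{on }(0,T)\times\partial\Oe,
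\end{aligned}
\end{equation}
with $c_{i,\epsilon}(0)=c_i^0$ and
\[
J_{i,\epsilon}=-D_i\,(\nabla c_{i,\epsilon}+z_ic_{i,\epsilon}\nabla\phi_\epsilon).
\]
Here $z_i\in\Z$ are the charge numbers, $D_i(t,x)$ the diffusivities, $\xi_\epsilon$ the surface charge and $\nu_\epsilon$ the outer normal. We study the limit $\epsilon\to0$.

\subsection{Previous contributions}
Two species of opposite charge were treated in \cite{Sch11,Ray12}, and a linearized multi-species model in \cite{All10}. Bothe, Fischer, Pierre and Rolland \cite{Both14} constructed weak solutions for any number of species as limits of solutions of a system with nonlinear diffusion. Following \cite{Bha24}, we call that system app-PNP. It was homogenized, for a fixed nonlinearity, by Bhattacharya, Gahn and Neuss-Radu \cite{Bha22}.

The closest work is \cite{Bha24}, whose main results are the following. Along a subsequence, the extended concentrations converge strongly in $L^1_tL^r_x$ for $2\le r<\frac{15}{7}$ (Theorem 4.1 there). The two-scale limits (Proposition 4.4) solve a two-scale PNP system (Theorem 5.1(a)). If in addition the correctors of the concentrations are $H^1$ in the cell variable, this reduces to a closed macroscopic PNP system (Theorem 5.1(b)). We prove all of these statements, and we show that the additional hypothesis always holds.

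\subsection{Mathematical challenge}
Since $\nabla\phi_\epsilon$ converges only weakly, the drift term requires strong convergence of $c_{i,\epsilon}$. The equation controls the time derivative of $c_{i,\epsilon}$ in the pores, but not directly that of its extension. The usual remedies \cite{Mei11,Gah16} pair the time derivative with the solution itself, which is not possible at the present regularity. In \cite{Bha24} this pairing is recovered by truncation. One estimates the time derivatives of cut-offs of the app-PNP solutions in $L^1_t(H^1\cap L^\infty)'$, controls large values by the $c\log c$ bound, and balances the height of the cut-off, the approximation parameter and the time shift.

Other compactness tools for perforated domains are known. Choquet, Ouhadan and Tilioua \cite{Cho25} use Moussa's theorem on weak limits of products \cite{Mou16}, followed by a Vitali argument. Douanla, Kenne Bogning and Tetsadjio \cite{Dou26} use a cell-detection inequality in an $L^2$ energy setting. Our bounds do not control $c_{i,\epsilon}$ in $L^2_tL^2_x$, and we work directly in $L^1$.

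\subsection{Main idea}
To estimate $c_{i,\epsilon}(t+\tau)-c_{i,\epsilon}(t)$ in $L^1$, we test the equation with the sign of its extension, mollified at scale $\delta$. The flux contributes $O(\tau/\delta)$ and the mollification error is $O(\delta)$. Hence time shifts cost $O(\sqrt\tau)$, and the Kolmogorov--Riesz theorem applies. This device is due to Kruzhkov \cite{Kru69}; see \cite{And11} for its use as an $L^1$ compactness lemma. The observation here is that the holes do not affect it. The error is estimated by a non-negative integrand, so we may enlarge the domain of integration from $\Oe$ to $\R^n$.

The other two steps are organized around $u=\sqrt{1+c}$. For the estimates we use the energy method of \cite{Both14,Bha22,Bha24}, with the entropy shifted by one. This familiar modification removes the regularization of $\log c$ and the discussion of the set $\{c=0\}$. For the limit we use that $u$ is bounded in $L^2_tH^1_x$, so the classical two-scale theorem \cite{Ngu89,All92} applies to it. The corrector of $c$ is $2u$ times the corrector of $u$, and is therefore automatically $H^1$ in the cell variable.

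No lemma of \cite{Bha24} is used. The only result on PNP systems that we quote is the solvability of app-PNP for fixed parameters, which serves to define the microscopic solutions.

\subsection{Outline of the paper}
Section \ref{sec_micro} fixes the setting and Section \ref{sec_est} proves the estimates. Strong and two-scale convergence are obtained in Section \ref{sec_conv}, and the homogenized equations in Section \ref{sec_hom}. The Appendix contains the standard inequalities in $\Oe$ and, for completeness, the existence of microscopic solutions.

\subsection{Function spaces and notations}
We write $Q=(0,T)\times\Omega$ and $\Qe=(0,T)\times\Oe$. For functions on $\Qe$ we abbreviate $L^s(0,T;L^q(\Oe))$ to $L^s_tL^q_x$, and similarly for Sobolev spaces. The norm of $L^q(\Oe)$ is $\norm{\cdot}_q$, and $q'$ is the conjugate exponent. The subscript $per$ indicates periodicity with respect to $Y=(0,1)^n$. Constants $C$ never depend on $\epsilon$ or on the approximation parameter $\eta$. Subsequences are not relabelled.

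\section{The microscopic problem}\label{sec_micro}
The setting is that of \cite{Bha24}.

\subsection{Geometry of the microscopic domain}
Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded connected open set of class $C^3$. The solid part of the cell is an open set $Y^s$ with $\overline{Y^s}\subset Y$ and with $C^3$ boundary $\Gamma$. The fluid part is $Y^f=Y\setminus\overline{Y^s}$. For $\epsilon$ in a sequence in $(0,1]$ tending to zero, put $I_\epsilon=\{k\in\Z^n:\epsilon(k+\overline Y)\subset\Omega\}$ and
\[
\Oe=\Omega\setminus\bigcup_{k\in I_\epsilon}\epsilon(k+\overline{Y^s}),\qquad
\Gamma_\epsilon=\bigcup_{k\in I_\epsilon}\epsilon(k+\Gamma).
\]
We assume that $\Oe$ is connected, and hence so is $Y^f$. The cells indexed by $I_\epsilon$ cover $\Omega$ up to a set of measure $O(\epsilon)$. We denote by $\widetilde v$ the extension to $\R^n$ of a function $v$ on $\Oe$ given by Lemma \ref{lem_ext}.

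\subsection{Assumptions on the data}
\begin{itemize}
\item[(A1)] $0<T<\infty$.
\item[(A2)] $D_i\in C^2(\overline Q)$ and $0<m\le D_i\le M$.
\item[(A3)] $\xi_\epsilon(x)=\epsilon\xi_1(x,x/\epsilon)$ on $\Gamma_\epsilon$ and $\xi_\epsilon=\xi_2$ on $\partial\Omega$. Here $\xi_1\in C^2(\overline\Omega\times\Gamma)$ is extended periodically in its second variable, and $\xi_2\in C^2(\partial\Omega)$.
\item[(A4)] $c_i^0\in C^2(\overline\Omega)$ and $c_i^0\ge0$.
\item[(A5)] $\int_{\Oe}\sum_iz_ic_i^0\,dx+\int_{\partial\Oe}\xi_\epsilon\,dS=0$.
\end{itemize}

\subsection{The microscopic app-PNP}
Fix $p\ge4$, and for $\eta\in(0,1]$ let $h(s)=s+\eta s^p$. By \cite[Proposition 2.1]{Bha22} there are non-negative functions $c^\eta_{i,\epsilon}\in L^\infty(\Qe)\cap L^2_tH^1_x$, with $\partial_tc^\eta_{i,\epsilon}\in L^2(0,T;H^1(\Oe)')$ and $c^\eta_{i,\epsilon}(0)=c_i^0$, and a potential $\phi^\eta_\epsilon\in L^\infty_tH^1_x$ with zero mean over $\Oe$, such that for all $v\in H^1(\Oe)$
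\begin{align}
\langle\partial_tc^\eta_{i,\epsilon},v\rangle&=-\int_{\Oe}D_i\big(\nabla h(c^\eta_{i,\epsilon})+z_ic^\eta_{i,\epsilon}\nabla\phi^\eta_\epsilon\big)\cdot\nabla v\,dx&&\text{for a.e. }t,\label{app_NP}\\
\int_{\Oe}\nabla\phi^\eta_\epsilon\cdot\nabla v\,dx&=\int_{\Oe}\sum_iz_ic^\eta_{i,\epsilon}v\,dx+\int_{\partial\Oe}\xi_\epsilon v\,dS&&\text{for all }t.\label{app_P}
\end{align}

\subsection{Weak solutions of the microscopic PNP}
\begin{definition}\label{def_sol}
Let $0\le c_{i,\epsilon}\in L^1_tW^{1,1}_x$, let $\phi_\epsilon\in L^\infty_tH^1_x$ have zero mean over $\Oe$, and suppose that $J_{i,\epsilon}$ is integrable on $\Qe$. These functions form a \emph{microscopic solution} if the following hold.
\begin{itemize}
\item[(i)] For all $\psi\in C^\infty(\overline{\Qe})$ with $\psi(T)=0$,
\begin{equation}\label{weak_NP}
-\int_{\Qe}\big(c_{i,\epsilon}\partial_t\psi+J_{i,\epsilon}\cdot\nabla\psi\big)\,dx\,dt=\int_{\Oe}c_i^0\psi(0)\,dx,
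\end{equation}
and for a.e.\ $t$ and all $v\in C^\infty(\overline{\Oe})$,
\begin{equation}\label{weak_P}
\int_{\Oe}\nabla\phi_\epsilon\cdot\nabla v\,dx=\int_{\Oe}\sum_iz_ic_{i,\epsilon}v\,dx+\int_{\partial\Oe}\xi_\epsilon v\,dS.
\end{equation}
\item[(ii)] Along some sequence $\eta\to0$, we have $c^\eta_{i,\epsilon}\to c_{i,\epsilon}$ in $L^1(\Qe)$ and $\phi^\eta_\epsilon\rightharpoonup\phi_\epsilon$ in $L^2_tH^1_x$.
\end{itemize}
\end{definition}

The solutions homogenized in \cite{Bha24} are of this kind; see Proposition 2.1 and Lemma 2.4 there, which follow \cite{Both14}. Their existence is also proved in Proposition \ref{prop_exist} below. From now on we fix one microscopic solution for each $\epsilon$.

\section{Uniform estimates for microscopic solutions}\label{sec_est}

\subsection{Estimates for microscopic app-PNP}
In this subsection we omit the indices $\eta$ and $\epsilon$ from the solutions, and we put
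\[
\rho=\sum_iz_ic_i,\qquad u_i=\sqrt{1+c_i},\qquad F_i=\nabla h(c_i)+z_i(1+c_i)\nabla\phi .
\]

\begin{lemma}\label{lem_energy}
The solutions of app-PNP satisfy
\[
\norm{u_i}_{L^\infty_tL^2_x}+\norm{u_i}_{L^2_tH^1_x}+\norm{\phi}_{L^\infty_tH^1_x}+\norm{F_i/u_i}_{L^2(\Qe)}\le C.
\]
\end{lemma}

\begin{proof}
The choice $v=1$ in \eqref{app_NP} shows that mass is conserved, so $\norm{u_i(t)}_2\le C$.

\textbf{Energy.} Let $g(s)=\int_0^s\frac{h'(\sigma)}{1+\sigma}\,d\sigma$ and $G(s)=\int_0^sg(\sigma)\,d\sigma\ge0$, and set
\[
E(t)=\frac12\norm{\nabla\phi(t)}_2^2+\sum_i\int_{\Oe}G(c_i(t))\,dx .
\]
Test \eqref{app_P} at $t=0$ with $\phi(0)$. The Poincar\'e and trace inequalities \eqref{poincare}, \eqref{trace} give $\norm{\nabla\phi(0)}_2\le C$, and so $E(0)\le C$.

The function $E$ is absolutely continuous, with $E'=\sum_i\langle\partial_tc_i,g(c_i)+z_i\phi\rangle$. For the terms with $G$ this is the usual chain rule, as $g$ is Lipschitz on the bounded range of $c_i$. For the first term, let $H$ be the space of mean-zero functions in $H^1(\Oe)$ with the Dirichlet scalar product. By \eqref{app_P}, $\phi$ is the Riesz representative of a functional in $H^1(0,T;H')$ with time derivative $\partial_t\rho$. Thus $\phi\in H^1(0,T;H)$ and $\frac{d}{dt}\frac12\norm{\nabla\phi}_2^2=\langle\partial_t\rho,\phi\rangle$.

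Since $\nabla(g(c_i)+z_i\phi)=F_i/u_i^2$ and $u_i\ge1$, equation \eqref{app_NP} and Young's inequality give
\[
E'=-\sum_i\int_{\Oe}D_i\,\frac{(F_i-z_i\nabla\phi)\cdot F_i}{u_i^2}\,dx
\le-\frac m2\sum_i\norm{F_i/u_i}_2^2+CE .
\]
By Gr\"onwall's lemma, $E$ is bounded and $F_i/u_i$ is bounded in $L^2(\Qe)$. The bound for $\phi$ follows from \eqref{poincare}.

\textbf{Gradients.} Write $F_i=\nabla c_i+R_i$, where $R_i=\eta pc_i^{p-1}\nabla c_i+z_iu_i^2\nabla\phi$. Then
\[
\frac{|F_i|^2}{u_i^2}\ge\frac{|\nabla c_i|^2+2\nabla c_i\cdot R_i}{u_i^2}\ge4|\nabla u_i|^2+2z_i\nabla c_i\cdot\nabla\phi .
\]
The last terms add up to $2\nabla\rho\cdot\nabla\phi$. We test \eqref{app_P} with $\rho$, and use \eqref{trace} and $\norm{\nabla c_i}_1\le2\norm{u_i}_2\norm{\nabla u_i}_2$. This gives
\[
\int_{\Oe}\nabla\rho\cdot\nabla\phi\,dx=\norm{\rho}_2^2+\int_{\partial\Oe}\xi_\epsilon\rho\,dS
\ge-C\norm{\rho}_{W^{1,1}(\Oe)}\ge-C\sum_i\big(1+\norm{\nabla u_i}_2\big).
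\]
Hence $3\sum_i\norm{\nabla u_i}_2^2\le C+\sum_i\norm{F_i/u_i}_2^2$ for a.e.\ $t$. Integration in time completes the proof.
\end{proof}

\subsection{Estimates for microscopic PNP}
\begin{proposition}\label{prop_est}
With $u_{i,\epsilon}=\sqrt{1+c_{i,\epsilon}}$, we have
\begin{gather}
\norm{u_{i,\epsilon}}_{L^\infty_tL^2_x}+\norm{u_{i,\epsilon}}_{L^2_tH^1_x}+\norm{\phi_\epsilon}_{L^\infty_tH^1_x}\le C,\label{est1}\\
\norm{u_{i,\epsilon}}_{L^{10/3}(\Qe)}+\norm{c_{i,\epsilon}}_{L^1_tL^3_x}+\norm{c_{i,\epsilon}}_{L^{5/4}_tW^{1,5/4}_x}+\norm{J_{i,\epsilon}}_{L^1(\Qe)}\le C.\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
For $a,b\ge0$,
\begin{equation}\label{sqrt}
\big|\sqrt{1+a}-\sqrt{1+b}\big|^2\le|a-b| .
\end{equation}
So $(1+c^\eta_{i,\epsilon})^{1/2}\to u_{i,\epsilon}$ in $L^2(\Qe)$ along the sequence in Definition \ref{def_sol}(ii). Lemma \ref{lem_energy} and weak lower semicontinuity yield \eqref{est1}.

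By the Sobolev inequality \eqref{poincare}, $u=u_{i,\epsilon}$ is bounded in $L^2_tL^6_x$. This bounds $c_{i,\epsilon}=u^2-1$ in $L^1_tL^3_x$. It also bounds $u$ in $L^{10/3}(\Qe)$, because $\norm{u}_{10/3}^{10/3}\le\norm{u}_2^{4/3}\norm{u}_6^2$. Therefore $c_{i,\epsilon}$ is bounded in $L^{5/3}(\Qe)$, and $\nabla c_{i,\epsilon}=2u\nabla u$ is bounded in $L^{5/4}(\Qe)$. Finally,
\[
\norm{c_{i,\epsilon}\nabla\phi_\epsilon}_{L^1(\Qe)}\le\norm{c_{i,\epsilon}}_{L^1_tL^2_x}\norm{\nabla\phi_\epsilon}_{L^\infty_tL^2_x}\le C.\qedhere
\]
\end{proof}

The remainder of the proof uses only \eqref{weak_NP}, \eqref{weak_P} and Proposition \ref{prop_est}. In particular, app-PNP plays no further role in it.

\section{Convergence of solutions of microscopic PNP}\label{sec_conv}

\subsection{Strong convergence}
The following is Kruzhkov's estimate \cite{Kru69}, adapted to the perforated domain.

\begin{lemma}\label{lem_shift}
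Let $c\in L^1_tW^{1,1}_x$ and $J\in L^1(\Qe)^n$ satisfy $\int_{\Qe}(c\,\partial_t\psi+J\cdot\nabla\psi)\,dx\,dt=0$ for all $\psi\in C_c^\infty((0,T)\times\R^n)$. Then, for $0<\tau<T$,
\[
\int_0^{T-\tau}\norm{c(t+\tau)-c(t)}_1\,dt\le C\sqrt\tau\,\big(\norm{c}_{L^1_tW^{1,1}_x}+\norm{J}_{L^1(\Qe)}\big).
\]
\end{lemma}

\begin{proof}
Let $t$ and $t+\tau$ be Lebesgue points of $c:(0,T)\to W^{1,1}(\Oe)$, and put $v=c(t+\tau)-c(t)$. By the equation, every $\theta\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{shift1}
\int_{\Oe}v\theta\,dx=\int_t^{t+\tau}\!\!\int_{\Oe}J\cdot\nabla\theta\,dx\,ds .
\end{equation}
Take $\theta=\omega_\delta*\sgn\widetilde v$, where $\omega_\delta\ge0$ is a standard mollifier supported in $\{|y|\le\delta\}$. Then $|\nabla\theta|\le C/\delta$. Since $|a|-a\sgn b\le2|a-b|$ for all real $a,b$,
\begin{equation}\label{shift2}
\int_{\Oe}\big(|v|-v\theta\big)\,dx\le2\int_{\R^n}\omega_\delta(y)\int_{\R^n}|\widetilde v(x)-\widetilde v(x-y)|\,dx\,dy\le2\delta\norm{\nabla\widetilde v}_{L^1(\R^n)} .
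\end{equation}
Adding \eqref{shift1} and \eqref{shift2}, and using Lemma \ref{lem_ext}, we find
\[
\norm{c(t+\tau)-c(t)}_1\le\frac C\delta\int_t^{t+\tau}\norm{J(s)}_1\,ds+C\delta\,\norm{c(t+\tau)-c(t)}_{W^{1,1}(\Oe)} .
\]
Now integrate over $t\in(0,T-\tau)$ and choose $\delta=\sqrt\tau$.
\end{proof}

\begin{theorem}\label{thm_strong}
There are functions $c_{i,0}\in L^{5/4}(0,T;W^{1,5/4}(\Omega))$ and a subsequence along which
\[
\widetilde{c_{i,\epsilon}}\to c_{i,0}\quad\text{strongly in }L^1(0,T;L^r(\Omega))\text{ for every }r\in[1,3).
\]
\end{theorem}

\begin{proof}
Let $f_\epsilon=\widetilde{c_{i,\epsilon}}$ for $t\in(0,T)$ and $f_\epsilon=0$ for other $t$. These functions are bounded in $L^1(\R^{1+n})$ and vanish outside a fixed ball. Lemma \ref{lem_ext} and Proposition \ref{prop_est} show that
\[
\norm{f_\epsilon(\cdot+\tau,\cdot+y)-f_\epsilon}_{L^1(\R^{1+n})}\le C\big(|y|+\sqrt{|\tau|}+|\tau|\big).
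\]
Here the first term comes from the gradient bound and the second from Lemma \ref{lem_shift}. The third accounts for the time intervals of length $|\tau|$ at $0$ and $T$, where we use the bound in $L^\infty_tL^1_x$. By the Kolmogorov--Riesz theorem \cite[Theorem 4.26]{Bre11}, a subsequence converges in $L^1(Q)$ to some $c_{i,0}$.

The bounds in $L^{5/4}(0,T;W^{1,5/4}(\Omega))$ and $L^1(0,T;L^3(\Omega))$ pass to the limit, by weak compactness and Fatou's lemma respectively. For $1\le r<3$, define $\alpha\in(0,1]$ by $\frac1r=\alpha+\frac{1-\alpha}3$. H\"older's inequality gives
\[
\norm{f_\epsilon-c_{i,0}}_{L^1(0,T;L^r(\Omega))}\le\norm{f_\epsilon-c_{i,0}}_{L^1(Q)}^{\alpha}\norm{f_\epsilon-c_{i,0}}_{L^1(0,T;L^3(\Omega))}^{1-\alpha}\to0.\qedhere
\]
\end{proof}

\begin{remark}
The range $r<\frac{15}7$ of \cite{Bha24} holds for any extensions that are bounded in $L^{5/4}(0,T;W^{1,5/4}(\Omega))$. Indeed, the difference between such an extension and ours vanishes on $\Oe$. It is therefore $O(\epsilon)$ in $L^{5/4}(Q)$, by Poincar\'e's inequality in each cell. It is also bounded in $L^{5/4}(0,T;L^{15/7}(\Omega))$, and we interpolate.
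\end{remark}

\subsection{Two-scale convergence}
For $f_\epsilon\in L^1(\Qe)$ and $f\in L^1(Q\times Y^f)$ we write $f_\epsilon\ts f$ if
\begin{equation}\label{ts}
\int_{\Qe}f_\epsilon(t,x)\,\Psi\Big(t,x,\frac x\epsilon\Big)\,dx\,dt\to\int_Q\int_{Y^f}f\,\Psi\,dy\,dx\,dt
\end{equation}
for all $\Psi\in C(\overline Q;C_{per}(\overline Y))$. In other words, the extension of $f_\epsilon$ by zero converges two-scale to $\chi_{Y^f}f$. Riemann sums show that $1\ts1$.

We use the classical compactness theorem of \cite{Ngu89} and \cite[Proposition 1.14]{All92}, with time as a parameter, in the following form. \emph{If $v_\epsilon$ is bounded in $L^2_tH^1_x$, then along a subsequence $\widetilde{v_\epsilon}\rightharpoonup v_0$ in $L^2(0,T;H^1(\Omega))$ and}
\begin{equation}\label{allaire}
v_\epsilon\ts v_0,\qquad\nabla v_\epsilon\ts\nabla v_0+\nabla_yv_1\qquad\text{with }v_1\in L^2(Q;H^1_{per}(Y^f)/\R).
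\end{equation}
This is the usual statement for $\widetilde{v_\epsilon}$, tested with $\chi_{Y^f}\Psi$. The unperforated strip along $\partial\Omega$ has measure $O(\epsilon)$ and does not contribute.

\begin{lemma}\label{lem_prod}
Let $s,q\in(1,\infty]$. Suppose that $f_\epsilon$ is bounded in $L^s_tL^q_x$ and that $f_\epsilon\ts f$, where $f\in L^s(0,T;L^q(\Omega\times Y^f))$.
\begin{itemize}
\item[(i)] The limit \eqref{ts} holds for all $\Psi\in L^{s'}(0,T;L^{q'}(\Omega;C_{per}(\overline Y)))$.
\item[(ii)] If $a\in L^{s'}(0,T;L^{q'}(\Omega))$ and $\norm{a_\epsilon-a}_{L^{s'}_tL^{q'}_x}\to0$, then $a_\epsilon f_\epsilon\ts af$.
\end{itemize}
\end{lemma}

\begin{proof}
Both sides of \eqref{ts} are bounded linear functionals on the space in (i), uniformly in $\epsilon$, and continuous functions are dense in that space. This proves (i). For (ii), replace $a_\epsilon$ by $a$ using H\"older's inequality, and apply (i) to $a\Psi$.
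\end{proof}

\begin{proposition}\label{prop_ts}
Along a further subsequence,
\[
c_{i,\epsilon}\ts c_{i,0},\quad\nabla c_{i,\epsilon}\ts\nabla c_{i,0}+\nabla_yc_{i,1},\quad\phi_\epsilon\ts\phi_0,\quad\nabla\phi_\epsilon\ts\nabla\phi_0+\nabla_y\phi_1 .
\]
Here $c_{i,0}\ge0$ and $c_{i,1}\in L^{5/4}(Q;H^1_{per}(Y^f)/\R)$. Moreover, $\phi_0\in L^\infty(0,T;H^1(\Omega))$ has zero mean over $\Omega$ for a.e.\ $t$, and $\phi_1\in L^2(Q;H^1_{per}(Y^f)/\R)$.
\end{proposition}

\begin{proof}
By \eqref{est1}, we can apply \eqref{allaire} to $\phi_\epsilon$ and to $u_{i,\epsilon}$. Call the limits $\phi_0,\phi_1$ and $u_{i,0},u_{i,1}$. The weak limits $\phi_0$ and $u_{i,0}$ inherit the bounds in $L^\infty(0,T;H^1(\Omega))$ and $L^{10/3}(Q)$ respectively. Taking $\Psi=\Psi(t)$ shows that $\phi_0$ has zero mean.

Theorem \ref{thm_strong} and Lemma \ref{lem_prod}(ii) with $f_\epsilon=1$ give $c_{i,\epsilon}\ts c_{i,0}$, so $c_{i,0}\ge0$. By \eqref{sqrt}, we have $\norm{u_{i,\epsilon}-\sqrt{1+c_{i,0}}}_{L^2(\Qe)}\to0$, and in the same way $u_{i,0}=\sqrt{1+c_{i,0}}$. Now Lemma \ref{lem_prod}(ii) with $s=q=2$ yields
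\[
\nabla c_{i,\epsilon}=2u_{i,\epsilon}\nabla u_{i,\epsilon}\ts2u_{i,0}(\nabla u_{i,0}+\nabla_yu_{i,1})=\nabla c_{i,0}+\nabla_yc_{i,1},\qquad c_{i,1}:=2u_{i,0}u_{i,1}.
\]
The regularity of $c_{i,1}$ follows from H\"older's inequality, since $\frac3{10}+\frac12=\frac45$.
\end{proof}

\section{The homogenized problem}\label{sec_hom}

\subsection{The cell problem}
For $\zeta\in\R^n$, the Lax--Milgram theorem gives a unique $w_\zeta\in H^1_{per}(Y^f)/\R$ with
\begin{equation}\label{cell}
\int_{Y^f}(\zeta+\nabla_yw_\zeta)\cdot\nabla_yv\,dy=0\qquad\text{for all }v\in H^1_{per}(Y^f).
\end{equation}
It depends linearly on $\zeta$. We write $w_k=w_{e_k}$ and define a constant matrix by
\[
A_{hom}\zeta=\frac1{|Y^f|}\int_{Y^f}(\zeta+\nabla_yw_\zeta)\,dy .
\]
By \eqref{cell}, $|Y^f|\,A_{hom}\zeta\cdot\zeta=\int_{Y^f}|\zeta+\nabla_yw_\zeta|^2\,dy$. If this vanishes, then $\zeta\cdot y+w_\zeta$ is constant on $Y^f$, and periodicity forces $\zeta=0$. So $A_{hom}$ is elliptic.

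\subsection{Derivation of homogenized PNP}
The limit system is
\begin{equation}\label{hom}
\begin{aligned}
\partial_tc_{i,0}-\nabla\cdot\big[D_iA_{hom}(\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0)\big]&=0&&\text{in }Q,\\
-\nabla\cdot(A_{hom}\nabla\phi_0)&=\textstyle\sum_iz_ic_{i,0}+\overline\xi_1&&\text{in }Q,\\
D_iA_{hom}(\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0)\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,\\
A_{hom}\nabla\phi_0\cdot\nu&=\xi_2/|Y^f|&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\end{equation}
with $c_{i,0}(0)=c_i^0$, where $\overline\xi_1(x)=|Y^f|^{-1}\int_\Gamma\xi_1(x,y)\,dS(y)$. In the rest of this section we omit the Lebesgue measures from the integrals.

\begin{theorem}\label{thm_hom}
Assume (A1)--(A5). The limits in Proposition \ref{prop_ts} satisfy
\begin{equation}\label{corr}
\phi_1=\sum_{k=1}^n\partial_{x_k}\phi_0\,w_k,\qquad c_{i,1}=\sum_{k=1}^n\partial_{x_k}c_{i,0}\,w_k,
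\end{equation}
and the following statements hold.
\begin{itemize}
\item[(a)] They solve the two-scale PNP system. That is, for all $\psi_0\in L^5(0,T;H^1(\Omega))$,
\begin{equation}\label{hom_P}
\int_QA_{hom}\nabla\phi_0\cdot\nabla\psi_0=\int_Q\Big(\sum_iz_ic_{i,0}+\overline\xi_1\Big)\psi_0+\frac1{|Y^f|}\int_0^T\!\!\int_{\partial\Omega}\xi_2\psi_0\,dS,
\end{equation}
and for all $\psi_0\in C^\infty(\overline Q)$ with $\psi_0(T)=0$ and all $\psi_1\in L^5(Q;W^{1,5}_{per}(Y^f)/\R)$,
\begin{multline}\label{ts_NP}
-\int_Qc_{i,0}\partial_t\psi_0+\frac1{|Y^f|}\int_Q\int_{Y^f}D_i(\nabla c_{i,0}+\nabla_yc_{i,1})\cdot(\nabla\psi_0+\nabla_y\psi_1)\\
+\int_QD_iz_ic_{i,0}A_{hom}\nabla\phi_0\cdot\nabla\psi_0=\int_\Omega c_i^0\psi_0(0).
\end{multline}
\item[(b)] With no further hypothesis, $c_{i,0}$ and $\phi_0$ solve \eqref{hom} weakly. That is, \eqref{hom_P} holds, and for all $\psi_0\in C^\infty(\overline Q)$ with $\psi_0(T)=0$,
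\begin{equation}\label{hom_NP}
-\int_Qc_{i,0}\partial_t\psi_0+\int_QD_iA_{hom}(\nabla c_{i,0}+z_ic_{i,0}\nabla\phi_0)\cdot\nabla\psi_0=\int_\Omega c_i^0\psi_0(0).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We use the test functions $\psi_\epsilon=\psi_0(t,x)+\epsilon\psi_1(t,x,x/\epsilon)$. Here $\psi_0\in C^\infty(\overline Q)$ and $\psi_1=\theta(t,x)v(y)$, with $\theta\in C_c^\infty(Q)$ and $v$ smooth and periodic. Up to uniform errors $O(\epsilon)$, the functions $\psi_\epsilon$, $\partial_t\psi_\epsilon$ and $\nabla\psi_\epsilon$ equal $\psi_0$, $\partial_t\psi_0$ and $(\nabla\psi_0+\nabla_y\psi_1)(t,x,x/\epsilon)$. These errors disappear in the limit, because they multiply quantities that are bounded in $L^1$.

\textbf{Poisson's equation.} Insert $\psi_\epsilon(t)$ in \eqref{weak_P} and integrate in time. The integral over $\Gamma_\epsilon$ is a Riemann sum over the cells, so Proposition \ref{prop_ts} gives
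\begin{multline}\label{lim_P}
\int_Q\int_{Y^f}(\nabla\phi_0+\nabla_y\phi_1)\cdot(\nabla\psi_0+\nabla_y\psi_1)\\
=|Y^f|\int_Q\Big(\sum_iz_ic_{i,0}+\overline\xi_1\Big)\psi_0+\int_0^T\!\!\int_{\partial\Omega}\xi_2\psi_0\,dS.
\end{multline}
Take $\psi_0=0$, let $\theta$ be arbitrary, and let $v$ run through a countable dense subset of $H^1_{per}(Y^f)$. We see that, for a.e.\ $(t,x)$, the function $\phi_1(t,x,\cdot)$ solves \eqref{cell} with $\zeta=\nabla\phi_0(t,x)$. This proves the first formula in \eqref{corr}. In particular,
\[
\phi_1\in L^\infty(0,T;L^2(\Omega;H^1_{per}(Y^f)/\R)).
\]
Taking $\psi_1=0$ in \eqref{lim_P} now gives \eqref{hom_P} for smooth $\psi_0$. It extends to the stated class by density, since $c_{i,0}\in L^{5/4}(0,T;L^{15/7}(\Omega))$ by the Sobolev embedding.

\textbf{Nernst--Planck equations.} Theorem \ref{thm_strong} with $r=2$ and Lemma \ref{lem_prod}(ii) with $s=\infty$, $q=2$ give
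\[
c_{i,\epsilon}\nabla\phi_\epsilon\ts c_{i,0}(\nabla\phi_0+\nabla_y\phi_1).
\]
Let $\psi_0(T)=0$. Inserting $\psi_\epsilon$ in \eqref{weak_NP} and letting $\epsilon\to0$, we obtain
\begin{multline}\label{lim_NP}
\int_Q\int_{Y^f}D_i\big[\nabla c_{i,0}+\nabla_yc_{i,1}+z_ic_{i,0}(\nabla\phi_0+\nabla_y\phi_1)\big]\cdot(\nabla\psi_0+\nabla_y\psi_1)\\
=|Y^f|\int_Qc_{i,0}\partial_t\psi_0+|Y^f|\int_\Omega c_i^0\psi_0(0).
\end{multline}
Take $\psi_0=0$. The drift term vanishes, by the cell equation for $\phi_1$. The coefficient $D_i$ is positive and independent of $y$. As before, it follows that for a.e.\ $(t,x)$ the function $c_{i,1}(t,x,\cdot)$ solves \eqref{cell} with $\zeta=\nabla c_{i,0}(t,x)$. By Proposition \ref{prop_ts} it belongs to $H^1_{per}(Y^f)/\R$, where the solution is unique. This proves the second formula in \eqref{corr}.

Taking $\psi_1=0$ in \eqref{lim_NP} now gives \eqref{hom_NP}. Finally, \eqref{ts_NP} is the same identity as \eqref{hom_NP}, because by \eqref{corr} and \eqref{cell} the term containing $\nabla_y\psi_1$ vanishes for a.e.\ $(t,x)$.
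\end{proof}

\begin{remark}
By Lemma \ref{lem_prod}(i) and the regularity of $\phi_1$ just obtained, the convergences in Proposition \ref{prop_ts} also hold in the senses of \cite[Proposition 4.4]{Bha24}. These are the two-scale sense in $L^{5/4}_tL^{5/4}_x$ for $c_{i,\epsilon}$ and $\nabla c_{i,\epsilon}$, and in $L^s_tL^2_x$, for every $s\in(1,\infty)$, for $\phi_\epsilon$ and $\nabla\phi_\epsilon$. As in \cite{Bha24}, the results concern subsequences; we make no claim of uniqueness for weak solutions of \eqref{hom}.
\end{remark}

\appendix
\section{Appendix}

The first lemma is standard. The construction of the extension goes back to \cite{Cio79}.

\begin{lemma}[Extension and uniform inequalities]\label{lem_ext}
There is a linear extension operator $v\mapsto\widetilde v$ from $L^1(\Oe)$ to $L^1(\R^n)$ such that $\widetilde v$ vanishes outside a fixed ball and, for $1\le q<\infty$,
\begin{gather*}
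\norm{\widetilde v}_{L^q(\R^n)}\le C_q\norm{v}_q,\qquad\norm{\nabla\widetilde v}_{L^q(\Omega)}\le C_q\norm{\nabla v}_q,\\
\norm{\widetilde v}_{W^{1,q}(\R^n)}\le C_q\norm{v}_{W^{1,q}(\Oe)}.
\end{gather*}
Moreover,
\begin{gather}
\norm{v}_6\le C\norm{v}_{H^1(\Oe)},\qquad\norm{v}_2\le C\norm{\nabla v}_2\quad\text{if }\int_{\Oe}v\,dx=0,\label{poincare}\\
\int_{\partial\Oe}|\xi_\epsilon v|\,dS\le C\norm{v}_{W^{1,1}(\Oe)}.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
A bounded Lipschitz domain $U$ has a linear extension operator $S_U$ to $\R^n$ that is bounded on $L^q$ and on $W^{1,q}$ for all $q\in[1,\infty]$; see \cite[Chapter VI, Theorem 5]{Ste70}. Extend a function $v$ from $Y^f$ to $Y$ as $\overline v+S_{Y^f}(v-\overline v)$, where $\overline v$ is its mean. This operation is bounded on $L^q$. By Poincar\'e's inequality on $Y^f$, it also bounds gradients by gradients. Both bounds are invariant under scaling, so applying it in each cell gives an extension to $\Omega$ with constants independent of $\epsilon$. Then apply $S_\Omega$ and multiply by a fixed function in $C_c^\infty(\R^n)$ equal to one on $\Omega$.

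The inequalities \eqref{poincare} follow from the Sobolev and Poincar\'e inequalities for $\widetilde v$ on $\Omega$, since $\norm{v}_2\le\norm{v-a}_2$ for every constant $a$ when $v$ has zero mean. For \eqref{trace}, use the trace theorem for $\widetilde v$ on $\partial\Omega$. On $\Gamma_\epsilon$, sum the rescaled trace inequalities
\[
\epsilon\int_{\epsilon(k+\Gamma)}|v|\,dS\le C\int_{\epsilon(k+Y^f)}\big(|v|+\epsilon|\nabla v|\big)\,dx,\qquad k\in I_\epsilon.\qedhere
\]
\end{proof}

The next statement is not used in the proofs above. It shows that the same tools also produce the solutions.

\begin{proposition}[Existence]\label{prop_exist}
For each $\epsilon$ there is a microscopic solution.
\end{proposition}

\begin{proof}
Fix $\epsilon$ and omit it from the solutions. By Lemma \ref{lem_energy} and the proof of Proposition \ref{prop_est}, the bounds on $u_i$ and $c_i$ in \eqref{est2} hold for app-PNP. Hence $F_i^\eta=u_i^\eta\,(F_i^\eta/u_i^\eta)$ is bounded in $L^{5/4}(\Qe)$, and the flux $-D_i(F_i^\eta-z_i\nabla\phi^\eta)$ is bounded in $L^1(\Qe)$. The proof of Theorem \ref{thm_strong} does not use $\epsilon\to0$, so it applies to the family indexed by $\eta$. Along a sequence $\eta\to0$ we obtain $c_i^\eta\to c_i$ in $L^1_tL^2_x$, $\nabla c_i^\eta\rightharpoonup\nabla c_i$ in $L^{5/4}(\Qe)$, and $\phi^\eta\to\phi$ weakly$^*$ in $L^\infty_tH^1_x$. Consequently $c_i^\eta\nabla\phi^\eta\rightharpoonup c_i\nabla\phi$ in $L^1(\Qe)$.

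The remaining term in \eqref{app_NP} is
\[
\eta\nabla(c_i^\eta)^p=F_i^\eta-\nabla c_i^\eta-z_i(1+c_i^\eta)\nabla\phi^\eta .
\]
It is uniformly integrable, since each term on the right is weakly precompact in $L^1(\Qe)$. Its $L^1$ norm on $\{c_i^\eta\le K\}$ is at most $C\eta K^{p-1}$, and $\{c_i^\eta>K\}$ has measure at most $C/K$. Letting $\eta\to0$ and then $K\to\infty$, we see that it tends to zero in $L^1(\Qe)$. Thus \eqref{app_NP} and \eqref{app_P} become \eqref{weak_NP} and \eqref{weak_P} in the limit.
\end{proof}

\end{document}
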